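\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newcommand{\bra}[1]{\langle #1 \rvert}
\newcommand{\ket}[1]{\lvert #1 \rangle}
\newcommand{\prob}{\mathsf{P}}
\newcommand{\rb}{\bar r}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcT}{\mathcal{T}}
\DeclareMathOperator{\Pf}{Pf}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Probability and Schubert calculus for $d$-complete posets]{Space-time laws of exclusion processes and Schubert calculus for $d$-complete posets}
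\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iwao, Motegi, and Scrimshaw expressed the transition kernels of the four Dieker--Warren processes through free fermions and Grothendieck polynomials.
We extend the free fermionic formula from one time to the whole space-time law, from Young diagrams to all $d$-complete posets, and from two update orders to every sequence of bond updates.
The formula is a contour integral of a generalized minor.
It gives determinants on a line or a ring, and Pfaffians for one or two open boundaries, with inhomogeneous jump probabilities and any initial condition.
We also show that, on a finite $d$-complete poset, simultaneous updating is multiplication by a line bundle on translated Schubert classes in equivariant K-theory.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The totally asymmetric simple exclusion process (TASEP) can be viewed as a growth process.
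The jumps that the particles will make form a poset, in which one jump lies below another if it has to happen first.
The jumps made so far form an order ideal.
For particles on a line, these ideals are Young diagrams.

Dieker and Warren~\cite{DW} found determinantal kernels for four discrete time processes on the line.
These have geometric jumps with pushing (Case~A), Bernoulli jumps with blocking (Case~B), geometric jumps with blocking (Case~C), and Bernoulli jumps with pushing (Case~D).
Iwao, Motegi, and Scrimshaw~\cite[Thm.~1.1]{IMS} allowed parameters depending on both the particle and the time.
They proved that the $n$-step kernels are free fermionic matrix elements, namely the four kinds of refined Grothendieck polynomials attached to the K-theory of the Grassmannian.
Their theorem concerns a single time, a single geometry, and one update order for each jump law.
Our goal is to remove these three restrictions.

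We first describe the processes.
Let $P$ be a poset, whose elements we call \emph{boxes}, with a coloring $c$ by the nodes of a graph.
We write $j \sim k$ for adjacent nodes.
The nodes are grouped into \emph{bonds}, and $[p]$ denotes the bond containing $c(p)$.
In our examples a bond is a single node, except at an open boundary, where it has two nodes.
We assume that $P$ is \emph{$d$-complete} in the sense of Definition~\ref{def:dcomplete}.
This includes Proctor's finite $d$-complete posets.
It also includes the jumps of TASEP, from any initial configuration, on a ring or on a segment with closed or open ends.

Fix any sequence of bonds $J_1, \dots, J_N$.
The process starts from the empty ideal.
At step $s$, if a box $p$ with $[p] = J_s$ can be added, then it is added with probability $r_{c(p)}(p,s) \in (0,1)$.
For the other nodes $k \in [p]$, if there are any, let $r_k(p,s) \notin \{0,1\}$ be auxiliary real numbers.
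Put $\rb = 1 - r$.
We assume the \emph{local relation}
\begin{equation}
\label{eq:local}
\frac{r_k(p,s)\, r_k(p',s')}{r_k(p',s)\, r_k(p,s')}
= \frac{\rb_k(p,s)\, \rb_k(p',s')}{\prod_{j \sim k} \prod_{q,t} \rb_j(q,t)}.
\end{equation}
Here $k$ is any node, $p < p'$ are consecutive boxes of its bond, and $s < s'$ are consecutive updates of that bond.
The inner product is over $p < q < p'$ and $s < t < s'$ with $j \in [q] = J_t$.
The relation leaves a free parameter for every box and for every step (Lemma~\ref{lem:factor}).

To describe the space-time law, fix \emph{marks} $(p_1,s_1), \dots, (p_m,s_m)$ with $p_l \in P$ and $0 \le s_1 \le \dots \le s_m \le N$.
They are applied in order, the $l$-th one after step $s_l$, and each has one of two types.
A \emph{test} is passed if $p_l$ belongs to the current ideal.
A \emph{reset} deletes all boxes $q \ge p_l$ from the current ideal.
From that time on, a reset has the same effect as having forbidden $p_l$ up to time $s_l$.
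Let $\prob_N(\lambda)$ be the probability that all tests are passed and the final ideal is $\lambda$.
For $m = 0$ this is the transition kernel, and with tests alone these numbers give all finite-dimensional distributions.

We work in a \emph{Fock space} for $P$ (Definition~\ref{def:fock}).
It has a vector $\ket{\lambda}$ for each finite ideal, operators $f_k$ and $e_k$ that add and remove a box of color $k$, and an operator $\deg_J$ that counts the boxes in the bond $J$.
Let $\iota(p)$ be the number of boxes $q \le p$ in the bond $[p]$, and let $\lambda^+$ be $\lambda$ together with all of its addable boxes.
From numbers $a_k(p,s)$ and $B_k(s)$ we form
\begin{equation}
\label{eq:operators}
\begin{gathered}
g_s = \exp \sum_{k \in J_s} B_k(s) f_k, \qquad
X_\lambda(s) = \prod_{p \in \lambda}^{\rightarrow} \exp \sum_{k \in [p]} a_k(p,s) e_k, \qquad
a^\lambda(s) = \prod_{p \in \lambda} a_{c(p)}(p,s), \\
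g_{(s,s']} = g_{s'} \cdots g_{s+1}, \qquad
Z_l = X_{\kappa_l}(s_l)\, \zeta_l^{\,\deg_{[p_l]} - \iota(p_l)}\, X_{\kappa_l}(s_l)^{-1}.
\end{gathered}
\end{equation}
In the ordered product, smaller boxes stand on the left.
For a test, $\kappa_l = \{q : q \le p_l\}$ and $\zeta_l$ runs counterclockwise over $|\zeta_l| = 2$.
For a reset, $\kappa_l = \{q : q < p_l\}$ and $\zeta_l$ runs clockwise over $|\zeta_l| = 1/2$.

\begin{thm}
\label{thm:main}
Let $P$ be $d$-complete, let $J_1, \dots, J_N$ be any sequence of bonds, and suppose that~\eqref{eq:local} holds.
Let $a_k(p,s)$ and $B_k(s)$ be the explicit products given in Lemma~\ref{lem:factor}.
Then for all marks and every finite ideal $\lambda$, in any Fock space for $P$,
\begin{equation}
\label{eq:main}
\prob_N(\lambda) = a^\lambda(N) \oint \!\cdots\! \oint
\bra{\lambda} X_{\lambda^+}(N)^{-1} g_{(s_m,N]} Z_m \cdots g_{(s_1,s_2]} Z_1 g_{(0,s_1]} \ket{\emptyset}
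\prod_{l=1}^m \frac{d\zeta_l}{2\pi\ii (\zeta_l - 1)}.
\end{equation}
\end{thm}

For finite $d$-complete posets and for the particle systems, the Fock space can be taken to be a representation of a Kac--Moody or loop group.
The integrand is then a matrix coefficient of one group element between extremal vectors, that is, a generalized minor.
For TASEP on $L$ sites it is computed from matrices of size at most $2L+4$.
It gives a determinant on a line or a ring and a Pfaffian when there are open boundaries (Corollaries~\ref{cor:line} and~\ref{cor:classical}).
On the line with $m = 0$, we recover all four cases of~\cite[Thm.~1.1]{IMS} in Jacobi--Trudi form.

Our second result extends the link with K-theory.
It concerns simultaneous updating, one of the rules left open in~\cite[Sec.~9]{IMS}.
Let $P$ be a finite connected $d$-complete poset in the sense of Proctor.
Its ideals $\lambda$ index Weyl group elements $\sigma_\lambda$ and Schubert varieties $\Omega_\lambda$ in the Kac--Moody flag variety of a dominant weight $\varpi$.
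Its boxes index positive roots $\gamma_p$.
Let $\mcL = \mcO(-1)$.
Section~\ref{sec:ktheory} gives the details.

\begin{thm}
\label{thm:ktheory}
Let $\prob^{\mathrm{sim}}_N(\lambda | \mu)$ be the $N$-step kernel of the process that adds, at each step, every addable box $p$ independently with probability $1 - e^{-\gamma_p}$.
Then in torus equivariant K-theory,
\[
e^{-N\varpi}\, [\mcL]^N\, [\mcO_{\sigma_\mu^{-1} \Omega_\mu}]
= \sum_{\lambda \supseteq \mu} \frac{\prob^{\mathrm{sim}}_N(\lambda | \mu)}{\prod_{p \in \lambda \setminus \mu} (1 - e^{\gamma_p})}\, [\mcO_{\sigma_\lambda^{-1} \Omega_\lambda}],
\]
and the classes on the right are linearly independent.
\end{thm}

Thus the inhomogeneities of the process are the equivariant parameters.
Constant jump probabilities are one specialization.

Several special cases and related formulas were known.
On the line, position dependent kernels appear in~\cite[Sec.~8]{IMS} and in the work of Assiotis~\cite{Assiotis}.
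Simultaneous updating was solved by Povolotsky and Priezzhev~\cite{PP}; see also Matetski and Remenik~\cite{MR}.
Multi-time formulas for homogeneous TASEP are due to Baik and Liu~\cite{BL} on the ring, Liu~\cite{Liu} on the line, and Liao~\cite{Liao} in discrete time.
Johansson and Rahman~\cite{JR} computed the two-time law of inhomogeneous Case~A, and the integral against $d\zeta/(\zeta-1)$ already appears in their formula.
For homogeneous continuous time TASEP with open boundaries, single-time Pfaffian formulas were found by Zhang~\cite{Zhang} and by de Gier, Mead, Remenik, and Wheeler~\cite{GMRW} on the half-line, and by Liao, Yang, and Zhang~\cite{LYZ} on a segment.
Theorem~\ref{thm:main} treats these geometries together, at any number of times and with inhomogeneous probabilities.
It also covers the exceptional and indefinite types.

Conjugating an interacting process to a free one is the idea of~\cite{DW}, and encoding the states by a deformed basis of Fock space is the idea of~\cite{IMS}.
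We build such a basis box by box and let it change with time.
The dynamics then reduce to the $\mathrm{SL}_2$ commutation rule familiar from total positivity~\cite{FZ}.
In this basis, the indicator of the event that a box is present is a conjugate of a degree projection.
This gives projection operators of the kind asked for in the introduction of~\cite{IMS}.

Section~\ref{sec:background} contains the definitions and the particle processes.
Section~\ref{sec:projection} constructs the basis and the projection operators, and Section~\ref{sec:dynamics} proves Theorem~\ref{thm:main}.
Section~\ref{sec:multipoint} derives the determinants and Pfaffians.
Section~\ref{sec:continuous} treats continuous time.
Section~\ref{sec:ktheory} proves Theorem~\ref{thm:ktheory}, and Section~\ref{sec:conclusion} lists what remains open.

\section{Background}
\label{sec:background}

Let $\Gamma$ be a finite simple graph with node set $I$.
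Its Cartan matrix has $C_{kk} = 2$, $C_{jk} = -1$ for $j \sim k$, and $C_{jk} = 0$ otherwise.
Fix a partition of $I$ into bonds such that no two nodes of one bond are adjacent.

\subsection{\textit{d}-complete posets}

Let $P$ be a poset with finite principal ideals and a coloring $c \colon P \to I$.
By an \emph{ideal} we always mean a finite order ideal.
A box is \emph{addable} for $\lambda$ if it is minimal in $P \setminus \lambda$, and \emph{removable} if it is maximal in $\lambda$.
We write $\lambda \pm p$ for the resulting ideals.
We say that $\lambda$ \emph{reaches} a bond if some box of that bond lies in $\lambda$ or is addable.
This property passes to larger ideals.

\begin{dfn}
\label{def:dcomplete}
The colored poset $P$ is \emph{$d$-complete} if the following hold.
\begin{itemize}
\item[(D1)] If $q$ covers $p$, then $c(p) \sim c(q)$. Two boxes are comparable if their bonds are equal or contain adjacent nodes.
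\item[(D2)] There are integers $\Lambda_k$ such that, whenever $\lambda$ reaches the bond of $k$, the integer
\[
w_k(\lambda) := \Lambda_k - \sum_{q \in \lambda} C_{k,c(q)}
\]
is the number of addable boxes of color $k$ minus the number of removable ones.
\end{itemize}
\end{dfn}

By (D1), the boxes of a bond form a chain.
Moreover, \emph{for a given ideal, each bond has at most one box that is addable or removable}.
Indeed, two addable boxes are incomparable, and so are two removable boxes.
An addable box would cover a removable box of the same bond, which (D1) forbids.

Suppose that every bond is a single node and that (D1) holds.
Then (D2) follows from two conditions on the boxes with color adjacent to $k$: exactly two lie between consecutive boxes of color $k$, and at most one lies above the last box of color $k$.
To see this, suppose $\lambda$ contains $d$ such boxes above its top box of color $k$.
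The difference in (D2) is then $d - 1$, and it changes by $-C_{k,c(q)}$ when a box $q$ is added.
The finite posets with these properties are the heaps of dominant minuscule elements of simply laced Weyl groups, which are Proctor's $d$-complete posets~\cite{Proctor,Stembridge}.
Infinite versions were studied by Green~\cite{Green} and Strayer~\cite{Strayer}.

\subsection{Fock spaces}

\begin{dfn}
\label{def:fock}
A \emph{Fock space} for $P$ is a $\ZZ^I$-graded complex vector space $V$ with locally nilpotent operators $f_k$ and $e_k$ of degrees $\epsilon_k$ and $-\epsilon_k$.
For each ideal $\lambda$, the component of degree $\sum_{p \in \lambda} \epsilon_{c(p)}$ must be a line with a chosen basis vector $\ket{\lambda}$.
We require the following.
\begin{itemize}
\item[(F1)] If $j \not\sim k$, then $[e_j, e_k] = [f_j, f_k] = 0$.
\item[(F2)] We have $f_k \ket{\lambda} = \ket{\lambda + p}$ if $\lambda$ has an addable box $p$ of color $k$, and $f_k \ket{\lambda} = 0$ otherwise.
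\item[(F3)] Suppose $\lambda$ reaches the bond of $k$. Then $e_k \ket{\lambda} = \ket{\lambda - p}$ if $\lambda$ has a removable box $p$ of color $k$, and $e_k \ket{\lambda} = 0$ otherwise.
\end{itemize}
\end{dfn}

The covector $\bra{\lambda}$ extracts the coefficient of $\ket{\lambda}$, and $\deg_J$ is the total degree in the nodes of $J$.
Let $U \subseteq V$ be the span of the $\ket{\lambda}$.

By (D1), the vector space with the ideals as a basis is always a Fock space.
For Proctor's posets, with every color used, one may instead take the integrable module of the Kac--Moody algebra of $\Gamma$ with lowest weight $(w_k(P))_k \in \{0,-1\}^I$.
Removing a box is then a simple reflection, so $\ket{\lambda}$ is an extremal vector of weight $(w_k(\lambda))_k$.
Properties (F2) and (F3) follow from (D2), together with $w_k(\lambda) \le 0$ when $\lambda$ does not reach $k$.

\subsection{Particle processes}
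\label{sec:particles}

Let $\eta_k \in \{0,1\}$ be the occupation of the site $k \in \{1, \dots, L\}$.
The node $k$ moves a particle from site $k$ to site $k+1$, and consecutive nodes are adjacent.
Define a height function by $H(k) - H(k-1) = 1 - 2\eta_k$.
A jump across bond $k$ is possible exactly when $k$ is a local minimum of $H$, and it raises $H(k)$ by $2$.

Call the jump that raises $H(k)$ to $y$ the box $(k,y)$.
Let $P$ consist of the jumps that can occur from the initial configuration, with covers $(k,y) < (k \pm 1, y+1)$.
Then (D1) holds, and (D2) holds with $w_k = \eta_k - \eta_{k+1}$.
This describes a closed segment.
It also describes a ring with $L \ge 3$ sites and $0 < \ell < L$ particles, after identifying $(k,y)$ with $(k+L, y+L-2\ell)$.

To open the left end, assume $L \ge 2$ and add an auxiliary site $0$ and a bond $\{0, 0'\}$, with both nodes adjacent to the node $1$.
The node $0$ moves a particle from site $0$ to site $1$.
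The node $0'$ creates particles at both of these sites.
When site $1$ is empty, exactly one of the two moves is possible, so the bond injects a particle.
To open the right end, add a site $L+1$ and a bond $\{L, L'\}$, where $L'$ deletes particles at both $L$ and $L+1$.
Now (D2) holds with
\[
w_k = \eta_k - \eta_{k+1} \quad (0 \le k \le L), \qquad
w_{0'} = 1 - \eta_0 - \eta_1, \qquad
w_{L'} = \eta_L + \eta_{L+1} - 1.
\]
The closed segment, the ring, and the segments with one and two open ends have types $A$, $\widehat{A}$, $D$, and $\widehat{D}$.
An event involving finitely many boxes is unaffected by a wall far to the right.
Hence the line and the half-line with finitely many particles are included.

As a Fock space, take the span of all states obtained from the initial one by moves and inverse moves, where a state records the signed number of moves of each color.
Let $\psi_k^\dagger$ and $\psi_k$ create and annihilate a fermion at site $k$, and let $\ket{\eta}$ be the increasing product of creation operators applied to the vacuum.
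Let a variable $Q$ count the jumps across the left boundary, or across the closing bond of the ring.
Then the states are vectors $Q^d \ket{\eta}$, and $f_k = \psi_{k+1}^\dagger \psi_k$ with the exceptions
\[
f_L = (-1)^{\ell-1} Q \psi_1^\dagger \psi_L \ \text{ (ring)}, \qquad
f_0 = Q \psi_1^\dagger \psi_0, \qquad
f_{0'} = Q \psi_0^\dagger \psi_1^\dagger, \qquad
f_{L'} = \psi_{L+1} \psi_L.
\]
The operator $e_k$ is the adjoint of $f_k$ with $Q$ replaced by $Q^{-1}$.

\section{Projection operators for deformed bases}
\label{sec:projection}

In this section the time is fixed and omitted.
Let $a_k(p)$, for $k \in [p]$, be any numbers with $a_{c(p)}(p) \neq 0$, and put $X_p = \exp \sum_{k \in [p]} a_k(p) e_k$.
For $\kappa \subseteq \lambda$, let $X_{\lambda/\kappa}$ be the product of the $X_p$ along a linear extension of $\lambda \setminus \kappa$, with smaller boxes on the left.
Incomparable boxes give commuting operators by (D1) and (F1).
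So this product is well defined, and $X_\lambda = X_\kappa X_{\lambda/\kappa}$.
Define
\[
Y_\lambda := \frac{1}{a^\lambda} X_\lambda \ket{\lambda}.
\]

\begin{lemma}
\label{lem:support}
The vector $X_{\lambda/\kappa} \ket{\lambda}$ is a linear combination of the $\ket{\nu}$ with $\kappa \subseteq \nu \subseteq \lambda$.
The coefficient of $\ket{\lambda}$ is $1$, and that of $\ket{\kappa}$ is $a^\lambda / a^\kappa$.
In particular, the $Y_\lambda$ form a basis of $U$, and $\bra{\emptyset} Y_\lambda = 1$.
\end{lemma}

\begin{proof}
Let $p$ be minimal in $\lambda \setminus \kappa$.
By induction, $X_{\lambda/(\kappa+p)} \ket{\lambda}$ involves only ideals $\kappa + p \subseteq \nu \subseteq \lambda$.
If such a $\nu$ has a removable box $q$ in the bond $[p]$, then $X_p \ket{\nu} = \ket{\nu} + a_{c(q)}(p) \ket{\nu - q}$.
Otherwise $X_p \ket{\nu} = \ket{\nu}$.
Since $q \ge p$, the ideal $\nu - q$ contains $\kappa$.
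It equals $\kappa$ only when $\nu = \kappa + p$ and $q = p$.
\end{proof}

\begin{lemma}
\label{lem:dual}
We have $a^\lambda \bra{\lambda} X_{\lambda^+}^{-1} Y_\nu = \delta_{\lambda\nu}$.
\end{lemma}

\begin{proof}
Each $X_p^{\pm 1}$ is the identity plus terms of lower degree.
Since the bonds are chains, the left side is therefore $0$ unless $\nu \supseteq \lambda$, and it is $1$ if $\nu = \lambda$.

Suppose $\nu \supsetneq \lambda$.
Put $\kappa = \nu \cap \lambda^+$ and choose $p \in \kappa \setminus \lambda$.
Then
\[
X_{\lambda^+}^{-1} X_\nu \ket{\nu} = X_{\lambda^+/\kappa}^{-1} X_{\nu/\kappa} \ket{\nu}.
\]
By Lemma~\ref{lem:support}, every term of $X_{\nu/\kappa} \ket{\nu}$ has $\deg_{[p]} \ge \iota(p)$.
No box of $\lambda^+ \setminus \kappa$ lies in $[p]$, so $X_{\lambda^+/\kappa}^{-1}$ preserves this degree.
As $\ket{\lambda}$ has $\deg_{[p]} = \iota(p) - 1$, its coefficient vanishes.
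\end{proof}

\begin{lemma}
\label{lem:marks}
Consider a mark at the box $p$, with $\kappa$, $Z$, and the contour as in~\eqref{eq:operators}.
Then
\[
\oint Z\, Y_\lambda\, \frac{d\zeta}{2\pi\ii(\zeta-1)} =
\begin{cases}
\mathbf{1}_{p \in \lambda}\, Y_\lambda & \text{for a test}, \\
Y_{\lambda \setminus \{q \,:\, q \ge p\}} & \text{for a reset}.
\end{cases}
\]
\end{lemma}

\begin{proof}
The integral of $\zeta^d$ is $\mathbf{1}_{d \ge 0}$ for a test and $\mathbf{1}_{d < 0}$ for a reset.
So the operator on the left is $X_\kappa \Pi X_\kappa^{-1}$, where $\Pi$ projects onto $\deg_{[p]} \ge \iota(p)$ or onto $\deg_{[p]} < \iota(p)$, respectively.

If $p \notin \lambda$, then every term of $X_\kappa^{-1} Y_\lambda$ has $\deg_{[p]} < \iota(p)$, and both claims follow.
If $p \in \lambda$, then $\kappa \subseteq \lambda$ and $X_\kappa^{-1} Y_\lambda = X_{\lambda/\kappa} \ket{\lambda} / a^\lambda$.
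For a test, $\Pi$ fixes this vector by Lemma~\ref{lem:support}.

For a reset with $p \in \lambda$, put $\nu = \lambda \setminus \{q : q \ge p\}$, so that $\kappa \subseteq \nu$.
The set $\nu \setminus \kappa$ has no box in $[p]$, so $\Pi$ commutes with $X_{\nu/\kappa}$.
The only ideal between $\nu$ and $\lambda$ that omits $p$ is $\nu$.
Thus Lemma~\ref{lem:support} gives $\Pi X_{\lambda/\nu} \ket{\lambda} = (a^\lambda / a^\nu) \ket{\nu}$, and the result is $Y_\nu$.
\end{proof}

\section{Operator dynamics}
\label{sec:dynamics}

\subsection{Solving the local relation}

For $k \in [p]$ and $t \ge 1$, put
\[
d_k(p,t) = \rb_k(p,t) \prod_{\substack{q < p \\ [q] = J_t}} \prod_{j \in J_t} \rb_j(q,t)^{C_{jk}},
\]
where the first factor is omitted if $J_t \ne [p]$.
Given numbers $A_k(p)$ and $B_k(s)$, define
\begin{equation}
\label{eq:ab}
a_k(p,s) = A_k(p) \prod_{t=1}^{s} d_k(p,t), \qquad\qquad
b_k(p,s) = B_k(s) \prod_{\substack{q < p \\ [q] = J_s}} \rb_k(q,s).
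\end{equation}
The second of these is used only when $[p] = J_s$.

\begin{lemma}
\label{lem:factor}
The relation~\eqref{eq:local} holds if and only if there are nonzero $A_k(p)$ and $B_k(s)$ with
\begin{equation}
\label{eq:odds}
\frac{r_k(p,s)}{\rb_k(p,s)} = a_k(p,s-1)\, b_k(p,s) \qquad \text{whenever } k \in [p] = J_s.
\end{equation}
Explicitly, let $R_k(p,s)$ be the ratio of the left side to the right side when $A = B = 1$.
Let $p_0$ be the first box and $s_0$ the first update of the bond of $k$.
Then one may take $A_k(p) = R_k(p,s_0)$ and $B_k(s) = R_k(p_0,s)/R_k(p_0,s_0)$, with $A_k = 1$ if the bond is never updated.
\end{lemma}

\begin{proof}
Fix $k$, drop it from the notation, and let $p < p'$ be consecutive in its bond.
Put $\delta(t) = d(p',t)/d(p,t)$.
If $J_t = [p]$, then $\delta(t) = \rb(p,t) \rb(p',t)$.
Otherwise, by (D1), $\delta(t)$ is the product of the $\rb_j(q,t)^{-1}$ over $j \sim k$ and $p < q < p'$ with $j \in [q] = J_t$.
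By~\eqref{eq:ab},
\[
\frac{R(p',s)}{R(p,s)} = \frac{r(p',s)}{r(p,s)\, \rb(p',s)} \prod_{t < s} \delta(t)^{-1}.
\]
Equality of this ratio at consecutive updates $s < s'$ is exactly~\eqref{eq:local}.
Hence~\eqref{eq:local} says that the matrix $R$, whose entries are nonzero, has rank one.
\end{proof}

The right side of~\eqref{eq:odds} involves only earlier steps and smaller boxes.
So arbitrary positive $A_k(p)$ and $B_k(s)$ determine, recursively, a solution of~\eqref{eq:local} with values in $(0,1)$.

\subsection{The time evolution}

Write $X_p(s)$ and $Y_\lambda(s)$ for the objects of Section~\ref{sec:projection} with the parameters $a_k(p,s)$.

\begin{prop}
\label{prop:step}
If $\lambda$ has an addable box $p$ in the bond $J_s$, then
\[
g_s Y_\lambda(s-1) = \rb_{c(p)}(p,s)\, Y_\lambda(s) + r_{c(p)}(p,s)\, Y_{\lambda+p}(s).
\]
Otherwise, $g_s Y_\lambda(s-1) = Y_\lambda(s)$.
\end{prop}

\begin{proof}
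Let $J = J_s$, and define $h_j$ on $U$ by $h_j \ket{\nu} = w_j(\nu) \ket{\nu}$.
For an ideal $\kappa$ and $j \in J$, put
\[
t_j(\kappa) = \prod_{\substack{q \in \kappa \\ [q] = J}} \rb_j(q,s), \qquad
D_\kappa = \prod_{j \in J} t_j(\kappa)^{h_j}, \qquad
\mcT_\kappa = D_\kappa \exp \sum_{j \in J} B_j(s)\, t_j(\kappa) f_j.
\]
Thus $\mcT_\emptyset = g_s$ on $U$.
Let $p$ be any addable box of $\kappa$, and let $U'$ be spanned by the ideals that reach $[p]$.
This space is stable under all $f_j$ and $h_j$, and under $e_k$ for $k \in [p]$.
We claim that
\begin{equation}
\label{eq:exchange}
\mcT_\kappa\, X_p(s-1) = X_p(s)\, \mcT_{\kappa+p} \qquad \text{on } U'.
\end{equation}

For $k \in [p]$, conjugation by $D_\kappa$ multiplies $e_k$ by $\prod_{j \in J} t_j(\kappa)^{C_{jk}}$.
If some $C_{jk}$ here is nonzero, then by (D1) the boxes of $J$ in $\kappa$ are those below $p$.
So this factor is the double product in the definition of $d_k(p,s)$.
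Also $[e_k, f_j] = 0$ on $U'$ for $j \ne k$.
Indeed, either product is nonzero on $\ket{\nu}$ exactly when $\nu$ has a removable box of color $k$ and an addable box of color $j$ that are incomparable, and then the two products agree.
These two facts prove~\eqref{eq:exchange} when $[p] \ne J$.

Suppose $[p] = J$.
By (D2), each triple $(e_k, f_k, h_k)$ with $k \in J$ acts on $U'$ as a sum of one- and two-dimensional irreducible representations of $\mathfrak{sl}_2$.
The triples for different $k \in J$ commute.
Multiplying $2 \times 2$ matrices gives
\[
\exp(b f) \exp(a e) = \exp(\rb a e)\, \rb^{\,h} \exp(\rb b f), \qquad \rb = (1 + ab)^{-1}.
\]
Apply this with $a = a_k(p,s-1)$ and $b = B_k(s) t_k(\kappa) = b_k(p,s)$.
Then $\rb = \rb_k(p,s)$ by~\eqref{eq:odds}.
Moving $D_\kappa$ past the first factor proves~\eqref{eq:exchange}.

By Lemma~\ref{lem:support}, each factor $X_p(s-1)$ in $X_\lambda(s-1) \ket{\lambda}$ acts on a combination of ideals containing $p$.
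So we may apply~\eqref{eq:exchange} to the factors from left to right, which gives
\[
g_s X_\lambda(s-1) \ket{\lambda} = X_\lambda(s)\, \mcT_\lambda \ket{\lambda}.
\]
If $\lambda$ has no addable box in $J$, then $\mcT_\lambda \ket{\lambda}$ is a multiple of $\ket{\lambda}$.
Otherwise let $p$ be that box, $k = c(p)$, and $r = r_k(p,s)$.
Since $a_k(p,s) = \rb\, t_k(\lambda)^2 a_k(p,s-1)$, the vector $\mcT_\lambda \ket{\lambda}$ is a multiple of
\[
\ket{\lambda} + \frac{b_k(p,s)}{t_k(\lambda)^2} \ket{\lambda+p}
= \ket{\lambda} + \frac{r}{a_k(p,s)} \ket{\lambda+p}
= \rb \ket{\lambda} + \frac{r}{a_k(p,s)} X_p(s) \ket{\lambda+p}.
\]
This proves both identities up to a scalar.
Apply $\bra{\emptyset}$, which takes the value $1$ on every $Y_\nu$ and satisfies $\bra{\emptyset} g_s = \bra{\emptyset}$ on $U$.
The scalar is therefore $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Encode a finitely supported measure $\xi$ on ideals at time $s$ by the vector $\sum_\nu \xi(\nu) Y_\nu(s)$.
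The initial vector is $\ket{\emptyset}$.
By Proposition~\ref{prop:step}, step $s$ acts as $g_s$.
By Lemma~\ref{lem:marks}, the $l$-th mark acts as the integral of $Z_l$.
Lemma~\ref{lem:dual} extracts the mass at $\lambda$.
\end{proof}

\begin{ex}
Let $P$ be the diamond $p < q_{\pm} < p'$ with colors $0, \pm 1, 0$.
Use the updates $0, 1, -1, 0, 1, -1, 0$ and a constant probability $r$.
We may take $A(p) = A(q_\pm) = 1$ and $A(p') = \rb^{-1}$.
Then $B_{\pm 1} = r$, while $B_0 = r \rb^{-t}$ at the $t$-th update of the color $0$, and $a^P(7) = \rb^5$.
Without marks,~\eqref{eq:main} reads
\[
\prob_7(P) = \rb^5 r^4 \sum_{1 \le t < t' \le 3} (t'-t)^2\, \rb^{-t-t'} = r^4 (1 + 4\rb + \rb^2).
\]
This agrees with a direct count: either no attempt fails, or one box fails once, or each of $q_\pm$ fails once.
\end{ex}

\section{Multi-point distributions}
\label{sec:multipoint}

Suppose that the bonds are updated cyclically in any fixed order and that the probabilities do not depend on time.
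Then~\eqref{eq:local} becomes
\begin{equation}
\label{eq:static}
\rb_k(p)\, \rb_k(p') = \prod_{j \sim k} \ \prod_{\substack{p < q < p' \\ j \in [q]}} \rb_j(q).
\end{equation}
Constant probabilities satisfy this on each of Proctor's posets.
On a line or a ring, so does any $\rb$ that is a factor depending on the jumping particle times a factor depending on the hole that it passes.

On an open segment, we may take constant bulk, entrance, and exit probabilities $r, \alpha, \beta \in (0,1)$.
The auxiliary values of $\rb$ at the two ends are then $(1-r)/(1-\alpha)$ and $(1-r)/(1-\beta)$.
When $\alpha = r$ or $\beta = r$, an auxiliary $r_k$ vanishes, and the formula follows by continuity.

\subsection{Blocking on the line}

Take $\ell$ particles and $n$ holes on the sites $0, \dots, \ell+n-1$, with particle $i$ at the site $\lambda_i + \ell - i$.
For the initial partition $\mu$, we have $P = \{(i,j) : 1 \le i \le \ell,\ \mu_i < j \le n\}$, where $(i,j)$ is the jump of particle $i$ past hole $j$.
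We identify a partition $\lambda \supseteq \mu$ with the ideal $\lambda/\mu$.
Give particle $i$ a label $u_i$ and hole $j$ a label $v_j$.

A \emph{Bernoulli sweep} updates the bonds from right to left and has the symbol $F(z) = 1 + xz$.
A \emph{geometric sweep} updates them from left to right and has the symbol $F(z) = (1 - xz)^{-1}$.
We assume that $F$ is finite and nonzero at the labels, and we take
\[
\rb(i,j) = F(v_j)/F(u_i) \in (0,1).
\]
For $v_j = 0$ these are Cases~B and~C of~\cite{IMS}.
General $v_j$ give the position dependent processes of~\cite[Sec.~8]{IMS}.

Any sequence of such sweeps satisfies~\eqref{eq:local}.
To check this, let $p = (i,j)$ and $p' = (i+1,j+1)$.
Of the two boxes between them, let $q_-$ be the one whose bond comes before $[p]$ in the sweep, and let $q_+$ be the other.
Then
\begin{equation}
\label{eq:half}
\frac{r(p)/(u_i - v_j)}{r(p')/(u_{i+1} - v_{j+1})} = \frac{\rb(p)}{\rb(q_+)} = \frac{\rb(q_-)}{\rb(p')}.
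\end{equation}
All three ratios equal $F(u_{i+1})/F(u_i)$ in a Bernoulli sweep and $F(v_j)/F(v_{j+1})$ in a geometric sweep.
Dividing~\eqref{eq:half} for one sweep by~\eqref{eq:half} for the next gives~\eqref{eq:local}.

For whole sweeps the operators take a simple form.
Put
\[
\varphi_{i,d}(z) = \prod_{k=i+1}^{\ell} (z - u_k) \prod_{j=1}^{d} (z - v_j), \qquad W = \CC[z]/(\varphi_{0,n}).
\]
For a mark at $(i_l, j_l)$, let $\Phi_l = \varphi_{i_l,j_l}$ for a test and $\Phi_l = \varphi_{i_l-1,j_l-1}$ for a reset.
Define an operator on $W$ by
\[
\Pi_l f = \zeta_l f + (1 - \zeta_l)(f \bmod \Phi_l).
\]

\begin{cor}
\label{cor:line}
Run sweeps with symbols $F_1, \dots, F_N$, and apply the $l$-th mark after sweep $t_l$.
Write $F_{(t,t']} = F_{t+1} \cdots F_{t'}$.
For $\lambda \supseteq \mu$ with $\lambda_1 < n$,
\begin{gather*}
\prob_N(\lambda) = \frac{\prod_{(i,j) \in \lambda/\mu} (u_i - v_j)}{\prod_{i=1}^{\ell} F_{(0,N]}(u_i)}
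\oint \!\cdots\! \oint \det [K_{ij}]_{i,j=1}^{\ell} \prod_{l=1}^m \frac{d\zeta_l}{2\pi\ii\, \zeta_l^{i_l} (\zeta_l - 1)}, \\
K_{ij} = \oint \frac{\bigl( F_{(t_m,N]} \Pi_m \cdots F_{(t_1,t_2]} \Pi_1 F_{(0,t_1]}\, \varphi_{j,\mu_j} \bigr)(z)}{\varphi_{i,\lambda_i+1}(z)} \frac{dz}{2\pi\ii}.
\end{gather*}
The last contour encloses all labels and no pole of any $F_t$.
\end{cor}

\begin{proof}
Let $\beta_k^\lambda$ be the product of $z - y$ over the labels $y$ on the sites $0, \dots, k-1$ in the configuration $\lambda$.
Take $V = \bigwedge^\ell W$, with site $k$ represented by $\beta_k^\mu$, and set $a(i,j) = u_i - v_j$.
If the jump $(i,j)$ lands on site $k$, then it adds $(u_i - v_j) \beta_{k-1}$ to $\beta_k$ and fixes the other $\beta$'s.
Hence $X_\lambda$ is induced by the map $\beta_k^\mu \mapsto \beta_k^\lambda$, and
\[
a^\lambda Y_\lambda = \varphi_{1,\lambda_1} \wedge \dots \wedge \varphi_{\ell,\lambda_\ell}.
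\]
We identify the three kinds of operators used in the proof of Theorem~\ref{thm:main}.

\emph{Sweeps.}
We claim that a sweep acts as $(\bigwedge^\ell F) / \prod_i F(u_i)$.
For $F = 1 + xz$,
\[
F \varphi_{i,d} = F(v_{d+1}) \varphi_{i,d} + x \varphi_{i,d+1} = F(u_i) \varphi_{i,d} + x \varphi_{i-1,d}.
\]
Expand the wedge factors in the order $i = 1, \dots, \ell$.
If particle $i$ is blocked, use the second expression.
Its last term vanishes in the wedge product, or in $W$ when $i = 1$.
Otherwise use the first expression.
After division by $F(u_i)$, its coefficients are $\rb$ and $r/(u_i - v_{d+1})$, as required.
This computation does not use positivity.
Replacing $\rb$ by $1/\rb$ inverts the kernel of a single update.
So a geometric sweep with parameter $x$ is the inverse of a Bernoulli sweep with parameter $-x$, and the claim follows for it as well.

\emph{Marks.}
Let the jump $(i_l, j_l)$ land on site $k$, so that $\beta_k^{\kappa_l} = \Phi_l$.
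The map $X_{\kappa_l}$ sends the span of the sites below $k$ to the polynomials of degree less than $k$.
It sends the span of the other sites to the multiples of $\Phi_l$.
The exponent of $\zeta_l$ in $Z_l$ is the number of particles on the sites $\ge k$, minus $i_l$.
Thus $Z_l = \zeta_l^{-i_l} \bigwedge^\ell \Pi_l$.

\emph{The final state.}
The coefficient of $\beta_k$ in $f$ is $\oint f/\beta_{k+1}\, dz/(2\pi\ii)$.
So $\bra{\lambda} X_{\lambda^+}^{-1}$ is the wedge product of $\ell$ such functionals.
The $i$-th has denominator $\varphi_{i,\lambda_i+1}$ if $(i, \lambda_i+1)$ is addable, and denominator $\varphi_{i-1,d}$ if $\lambda_i = \lambda_{i-1} = d$.
In the second case,
\[
\frac{1}{\varphi_{i,d+1}} - \frac{1}{\varphi_{i-1,d}} = \frac{v_{d+1} - u_i}{\varphi_{i-1,d+1}}.
\]
Row operations in the order $i = 2, \dots, \ell$ therefore turn every denominator into $\varphi_{i,\lambda_i+1}$.
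Lemmas~\ref{lem:dual} and~\ref{lem:marks} now give the formula.
\end{proof}

For $m = 0$ and $v_j = 0$, the entries are
\begin{equation}
\label{eq:JT}
K_{ij} = \oint \frac{\prod_{k=2}^{i} (1 - u_k/z)}{\prod_{k=2}^{j} (1 - u_k/z)}\, \frac{F_{(0,N]}(z)}{z^{\lambda_i - \mu_j - i + j + 1}} \frac{dz}{2\pi\ii}.
\end{equation}
This is the integral form of the Jacobi--Trudi formula for the refined Grothendieck polynomials and their weak versions~\cite{IMS22,IMS}.
Taking $u_i = \rho_i$ with Bernoulli sweeps gives Case~B of~\cite[Thm.~1.1]{IMS}.
Taking $u_i = \pi_i$ with geometric sweeps gives Case~C.

\subsection{Pushing on the line}

Let $v_j = 0$.
Then $Y_\lambda$ makes sense in $\bigwedge^\ell \CC[z^{\pm 1}]$ for every weakly decreasing $\lambda \in \ZZ^\ell$, and the symbol $1/z$ shifts all particles one step to the left.
A Bernoulli sweep with parameter $1/x$, followed by this shift, has the symbol $1 + x/z$ up to a constant.
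In the coordinates $-\lambda_{\ell+1-k}$, this is one step of Case~D with $\rho_k = 1/u_{\ell+1-k}$.

Let $\mathsf{U}_k$ advance particle $k$ by one step with pushing.
One step of Case~D is the product of the operators $(1 + \rho_k x \mathsf{U}_k)/(1 + \rho_k x)$, with $k = 1$ acting first.
One step of Case~A is the product of the operators $(1 - \pi_k x)(1 - \pi_k x \mathsf{U}_k)^{-1}$ in the opposite order.
So for $\pi_k = \rho_k$, Case~A is the inverse of Case~D at $-x$, as a power series in $x$.
It therefore has the symbol $(1 - x/z)^{-1}$.

Hence the formula with entries~\eqref{eq:JT} holds for these two symbols, on a large circle.
After reversing the indices and substituting $z \mapsto 1/z$, the entries for Case~A are
\[
\oint \frac{\prod_{k<j} (1 - z/\pi_k)}{\prod_{k<i} (1 - z/\pi_k)}\, \frac{\prod_{t=1}^N (1 - x_t z)^{-1}}{z^{\lambda_i - \mu_j - i + j + 1}} \frac{dz}{2\pi\ii},
\]
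on a small circle, where $\lambda$ and $\mu$ now denote the positions in Case~A.
Their determinant is the dual Grothendieck polynomial $g_{\lambda/\mu}(\mathbf{x}; \boldsymbol{\pi}^{-1})$, as displayed in~\cite[Sec.~1]{IMS}.
Case~D has $\rho_k$ and $1 + x_t z$ in place of $\pi_k$ and $(1 - x_t z)^{-1}$.
This recovers the remaining two cases of~\cite[Thm.~1.1]{IMS}.

\begin{remark}
The multi-time law of Case~A is also an instance of Theorem~\ref{thm:main}.
Run right-to-left sweeps on a rectangle with $\rb(i,j) = \pi_{\ell+1-i} x_j$, which satisfies~\eqref{eq:static}.
Reset $(i,1)$ after sweep $T(i,0) := \mu_{\ell+1-i}$.
The sweep $T(i,j)$ in which $(i,j)$ is subsequently added satisfies
\[
T(i,j) = \max\bigl( T(i-1,j),\, T(i,j-1) + 1 \bigr) + \xi_{ij},
\]
with $T(0,j) = 0$ and independent geometric variables $\xi_{ij}$.
So $T(i,j) - j$ is the position of particle $\ell+1-i$ at time $j$ in Case~A, and upper bounds on these positions are tests.
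\end{remark}

\subsection{The ring and open boundaries}

Use the fermions of Section~\ref{sec:particles}.
In~\eqref{eq:main}, move each $\zeta^{\deg_J}$ to the right end.
This rescales the $e_k$ and $f_k$ with $k \in J$ that it passes.
The integrand becomes $\prod_l \zeta_l^{-\iota(p_l)}$ times the coefficient of $Q^d$ in $\bra{\eta'} g \ket{\eta}$.
Here $\eta$ and $\eta'$ are the initial and final occupations, $d$ is the number of jumps of $\lambda$ counted by $Q$, and $g$ is an explicit product of exponentials of multiples of the $e_k$ and $f_k$.

\begin{cor}
\label{cor:classical}
On the ring, $\bra{\eta'} g \ket{\eta}$ is the $\ell \times \ell$ minor, with rows $\eta'$ and columns $\eta$, of the corresponding product of $L \times L$ elementary matrices.

With open boundaries, choose the auxiliary occupations so that $\eta$ has an even number of particles.
Let $\chi_i = \psi_i^\dagger$ if $\eta_i = 1$ and $\chi_i = \psi_i$ otherwise.
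Define square matrices $\mathsf{R}$ and $\mathsf{S}$, of size at most $L+2$, by $g \chi_i g^{-1} = \sum_j (\mathsf{R}_{ij} \psi_j + \mathsf{S}_{ij} \psi_j^\dagger)$.
Then
\[
\bra{\eta'} g \ket{\eta} = \sqrt{\det \mathsf{R}}\; \Pf \bigl[ (-\mathsf{R}^{-1} \mathsf{S})_{ij} \bigr]_{\eta'_i = \eta'_j = 1}.
\]
The square root is the vacuum coefficient of $g \ket{\eta}$, and the formula extends by continuity in $g$ to $\det \mathsf{R} = 0$.
\end{cor}

\begin{proof}
On the ring, $g$ is the $\ell$-th exterior power of that product.
With open boundaries, $g$ lies in the spin group and $g \ket{\eta}$ is annihilated by every $g \chi_i g^{-1}$.
If $\mathsf{R}$ is invertible, it follows that $g \ket{\eta}$ is a multiple of $\exp\bigl( -\tfrac12 \sum_{i,j} (\mathsf{R}^{-1} \mathsf{S})_{ij} \psi_i^\dagger \psi_j^\dagger \bigr)$ applied to the vacuum.
The coefficients of this vector are the stated Pfaffians.
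That the square of the vacuum coefficient is $\det \mathsf{R}$ is the classical relation between spinor and Pl\"ucker coordinates~\cite{Chevalley}.
\end{proof}

\begin{ex}
Cases~B and~C combine into a process on the half-line with particle parameters $\theta_i$, time parameters $x_t$, and a boundary parameter $\tau$.
The boxes are the $(i,j)$ with $i \le j$, where $(i,i)$ is the $i$-th injection.
Put $u_i = \theta_i$ and $v_j = -\theta_j$.
At time $t$, with $x = x_t$, perform a Bernoulli sweep, a boundary update, and a geometric sweep.
At the boundary take
\[
\rb(i,i) = \frac{(1 - x\theta_i)(1 - x\tau)}{(1 + x\theta_i)(1 + x\tau)},
\]
and replace $\tau$ by $-\tau$ for the auxiliary node.
Assume that $x_t, \theta_i, \theta_i + \tau > 0$, that $x_t \theta_i, x_t |\tau| < 1$, and that $\theta_i \ne \tau$.

The product of the two boundary values of $\rb$ is $(1 - x\theta_i)^2/(1 + x\theta_i)^2$.
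This is what the two sweeps would contribute at $(i,i)$, so~\eqref{eq:half} gives~\eqref{eq:local} at all bulk nodes.

At a boundary node the sign of $\tau$ alternates.
Say it is $+$ at $p = (i,i)$ and $-$ at $p' = (i+1,i+1)$, and put $q = (i,i+1)$.
Then
\[
\frac{r(p)/(\theta_i + \tau)}{r(p')/(\theta_{i+1} - \tau)}
= \frac{\rb(p)}{\rb_{\mathrm{geometric}}(q)}
= \frac{\rb_{\mathrm{Bernoulli}}(q)}{\rb(p')}
= \frac{(1 + x\theta_{i+1})(1 - x\tau)}{(1 + x\theta_i)(1 + x\tau)},
\]
which gives~\eqref{eq:local} in the same way.
The relation survives the removal of an ideal.
Hence the space-time law of this process, from any finite initial configuration, is given by Corollary~\ref{cor:classical}.
\end{ex}

\section{Continuous time}
\label{sec:continuous}

Now let each addable box $p$ be added at the rate $a_{c(p)}(p) > 0$.
Let the other $a_k(p)$, for $k \in [p]$, be real numbers, and assume the additive form of~\eqref{eq:static}:
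\[
a_k(p) + a_k(p') = \sum_{j \sim k} \ \sum_{\substack{p < q < p' \\ j \in [q]}} a_j(q).
\]
On an open segment with bulk rate $1$, this allows any boundary rates $\alpha, \beta > 0$, with auxiliary values $1 - \alpha$ and $1 - \beta$.
The relation says that
\[
\vartheta_k = a_k(p) + \sum_{q < p} \sum_{j \in [q]} C_{jk}\, a_j(q)
\]
does not depend on the box $p$ in the bond of $k$.
Put $\vartheta_k = 0$ if that bond has no box.
Let $M^0$ act on the component of degree $(d_k)_k$ by $-\sum_k \vartheta_k d_k$, and let $M = M^0 + \sum_k f_k$.

\begin{thm}
Formula~\eqref{eq:main} holds in continuous time, with the constant parameters $a_k(p)$ and with $g_{(s,s']} = e^{(s'-s)M}$ expanded as a power series.
\end{thm}

\begin{proof}
On $U$, put $M^0_\kappa = M^0 - \sum_{q \in \kappa} \sum_{j \in [q]} a_j(q) h_j$ and $M_\kappa = M^0_\kappa + \sum_k f_k$.
Let $p$ be addable for $\kappa$, and let $U'$ be as in the proof of Proposition~\ref{prop:step}.
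On $U'$ we have $[M^0_\kappa, e_k] = a_k(p) e_k$ for $k \in [p]$.
Together with $\exp(-ae) f \exp(ae) = f - ah - a^2 e$, this gives $M_\kappa X_p = X_p M_{\kappa+p}$ on $U'$.

As before, it follows that $M X_\lambda \ket{\lambda} = X_\lambda M_\lambda \ket{\lambda}$.
Induction on $\lambda$ gives $M^0_\lambda \ket{\lambda} = 0$, since passing to $\lambda + p$ changes the eigenvalue by $-a_{c(p)}(p) + a_{c(p)}(p)$.
Using $\ket{\lambda+p} = X_p \ket{\lambda+p} - a_{c(p)}(p) \ket{\lambda}$, we obtain
\[
M Y_\lambda = \sum_{p \text{ addable}} a_{c(p)}(p)\, (Y_{\lambda+p} - Y_\lambda).
\]
So $M$ acts as the generator.
By Lemmas~\ref{lem:dual} and~\ref{lem:marks}, the two sides of~\eqref{eq:main} have the same Taylor coefficients in the time increments.
The event depends only on a finite ideal of boxes, on which the process is a finite Markov chain.
Hence the series converges to the probability.
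\end{proof}

\section{Simultaneous updates and K-theory}
\label{sec:ktheory}

Let $P$ be a finite connected $d$-complete poset in the sense of Proctor, with every color used.
Let $G$ be the Kac--Moody group of $\Gamma$, with torus $T$, simple roots $\alpha_k$, and simple reflections $\mathsf{s}_k$.
Choose a dominant weight $\varpi$ with $\langle \varpi, \alpha_k^\vee \rangle = -w_k(P)$.
For an ideal $\lambda$, let $\sigma_\lambda$ be the product of the $\mathsf{s}_{c(p)}$ over $p \notin \lambda$, with smaller boxes on the left.
Then $\langle \sigma_\lambda \varpi, \alpha_k^\vee \rangle = -w_k(\lambda)$.
The map $\lambda \mapsto \sigma_\lambda$ is an anti-isomorphism onto the Bruhat interval below $\sigma_\emptyset$ in the Weyl group modulo the stabilizer of $\varpi$~\cite{Proctor,Stembridge,NO}.

For an addable box $p$ of $\lambda$, set $\gamma_p = \sigma_{\lambda+p}^{-1} \alpha_{c(p)} = -\sigma_\lambda^{-1} \alpha_{c(p)}$.
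This does not depend on $\lambda$, because the reflections of boxes incomparable with $p$ fix $\alpha_{c(p)}$.
The identity $\sigma_\lambda^{-1} \alpha_k = \sigma_{\lambda+p}^{-1} \alpha_k - C_{k,c(p)} \gamma_p$ has two consequences.
First, the roots of the last boxes of the colors form a basis of the root lattice, by unitriangularity.
Second, $\gamma_p + \gamma_{p'} = \sum_q \gamma_q$, with $p$, $p'$, and $q$ as in~\eqref{eq:static}.
So the characters $e^{-\gamma_p}$ can be specialized to any positive solution $\rb(p)$ of~\eqref{eq:static}.

Let $\Omega_\lambda$ be the Schubert variety of $\sigma_\lambda$, of dimension $|P \setminus \lambda|$, in the flag variety of $\varpi$.
The bundle $\mcL = \mcO(-1)$ has weight $\sigma\varpi$ at the fixed point $\sigma$.
We use the Grothendieck group of $T$-equivariant coherent sheaves with finite-dimensional support.
The structure sheaves of the Schubert varieties form a basis, and we write $\mcO_\lambda = [\mcO_{\Omega_\lambda}]$.
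The Weyl group acts by left translation.
This action is semilinear in the characters of $T$ and commutes with multiplication by $[\mcL]$.

We need two standard formulas.
The first is the left Demazure formula~\cite{KK,Kumar}:
\begin{equation}
\label{eq:left}
\mathsf{s}_k \mcO_\lambda =
\begin{cases}
e^{-\alpha_k} \mcO_\lambda + (1 - e^{-\alpha_k}) \mcO_{\lambda - p} & \text{if $\lambda$ has a removable box $p$ of color $k$}, \\
\mcO_\lambda & \text{if } w_k(\lambda) \ge 0.
\end{cases}
\end{equation}
The second is the minuscule Chevalley formula (compare~\cite{BCMP,NO}):
\begin{equation}
\label{eq:chevalley}
[\mcL]\, \mcO_\lambda = e^{\sigma_\lambda \varpi} \sum_{S \subseteq \lambda^+ \setminus \lambda} (-1)^{|S|} \mcO_{\lambda \cup S}.
\end{equation}

We recall why~\eqref{eq:chevalley} holds.
Schubert varieties are normal, and their unions have reduced intersections~\cite{Kumar}.
The extremal Pl\"ucker coordinate of $\Omega_\lambda$ vanishes exactly on the boundary, to order $-w_{c(p)}(\lambda+p) = 1$ along each divisor $\Omega_{\lambda+p}$.
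So $e^{-\sigma_\lambda \varpi} [\mcL]\, \mcO_\lambda$ is the class $\mathcal{I}_\lambda$ of the ideal sheaf of the boundary.
We also have $\mcO_\lambda = \sum_{\nu \supseteq \lambda} \mathcal{I}_\nu$, and M\"obius inversion in the lattice of ideals gives~\eqref{eq:chevalley}.

\begin{proof}[Proof of Theorem~\ref{thm:ktheory}]
Fix $\lambda$ and put $E = \lambda^+ \setminus \lambda$.
By (D1), the roots $\alpha_p := \alpha_{c(p)}$ for $p \in E$ are pairwise orthogonal.
For $S \subseteq E$, let $\mathsf{s}_S$ be the product of their reflections over $S$, so that $\sigma_{\lambda \cup S}^{-1} = \sigma_\lambda^{-1} \mathsf{s}_S$.
Applying~\eqref{eq:left} once for each $p \in S$ gives
\[
\mathsf{s}_S \mcO_{\lambda \cup S} = \sum_{S' \subseteq S} \ \prod_{p \in S'} e^{-\alpha_p} \prod_{p \in S \setminus S'} (1 - e^{-\alpha_p})\; \mcO_{\lambda \cup S'}.
\]
Summing with signs, we find
\[
\sum_{S \subseteq E} (-1)^{|S|}\, \mathsf{s}_S \mcO_{\lambda \cup S}
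= \prod_{p \in E} e^{-\alpha_p} \sum_{S \subseteq E} (-1)^{|S|} \mcO_{\lambda \cup S}.
\]
Insert this into~\eqref{eq:chevalley} and apply $\sigma_\lambda^{-1}$, which sends $\alpha_p$ to $-\gamma_p$.
With $\mathcal{Y}_\lambda = \sigma_\lambda^{-1} \mcO_\lambda / \prod_{p \in \lambda} (1 - e^{\gamma_p})$, the result is
\[
e^{-\varpi} [\mcL]\, \mathcal{Y}_\lambda = \sum_{S \subseteq E} \ \prod_{p \in S} (1 - e^{-\gamma_p}) \prod_{p \in E \setminus S} e^{-\gamma_p}\; \mathcal{Y}_{\lambda \cup S}.
\]
The coefficients are the one-step transition probabilities.
Iterating gives the stated formula.

It remains to prove linear independence.
The element $\sigma_\emptyset \sigma_\lambda^{-1}$ is the ordered product of the $\mathsf{s}_{c(p)}$ over $p \in \lambda$.
Apply~\eqref{eq:left} with the induction of Lemma~\ref{lem:support}.
It shows that $\sigma_\emptyset \sigma_\lambda^{-1} \mcO_\lambda$ is a character times $\mcO_\lambda$, plus a combination of the $\mcO_\nu$ with $\nu \subsetneq \lambda$.
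These classes are therefore linearly independent, and so are their translates by $\sigma_\emptyset^{-1}$.
\end{proof}

By~\eqref{eq:chevalley}, the Euler characteristic of $[\mcL]\, \mcO_\lambda$ vanishes unless $\lambda = P$.
Multiply the formula of Theorem~\ref{thm:ktheory} by $[\mcL]$ and take Euler characteristics.
This gives the distribution function of the last passage time:
\[
\prob^{\mathrm{sim}}_N(P | \mu) = e^{-(N+1)\varpi} \prod_{p \notin \mu} (1 - e^{\gamma_p}) \cdot \chi_T\bigl( \sigma_\mu^{-1} \Omega_\mu,\, \mcL^{N+1} \bigr).
\]

\section{Concluding remarks}
\label{sec:conclusion}

Lemma~\ref{lem:factor} shows that~\eqref{eq:local} is exactly the consistency condition for our construction.
We have not shown that it is necessary for a formula by generalized minors to exist.
The auxiliary nodes at an open boundary suggest that any such converse must allow hidden parameters.

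Our determinants and Pfaffians are finite, and we have not analyzed their scaling limits.
Outside the line, we have not found tableau descriptions like those in~\cite{IMS}.
Finally, both proofs use that the relevant weights pair with the simple coroots to $0$ or $\pm 1$.
They do not apply to multi-species processes, which correspond to general flag varieties.

\begin{thebibliography}{99}

\bibitem{Assiotis} T.~Assiotis, \emph{On some integrable models in inhomogeneous space}, arXiv:2310.18055.

\bibitem{BL} J.~Baik and Z.~Liu, \emph{Multi-point distribution of periodic TASEP}, arXiv:1710.03284.

\bibitem{BCMP} A.~Buch, P.-E.~Chaput, L.~Mihalcea, and N.~Perrin, \emph{A Chevalley formula for the equivariant quantum K-theory of cominuscule varieties}, Algebr. Geom. 5 (2018).

\bibitem{Chevalley} C.~Chevalley, \emph{The algebraic theory of spinors}, Columbia University Press, 1954.

\bibitem{DW} A.~B.~Dieker and J.~Warren, \emph{Determinantal transition kernels for some interacting particles on the line}, Ann. Inst. Henri Poincar\'e Probab. Stat. 44 (2008).

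\bibitem{FZ} S.~Fomin and A.~Zelevinsky, \emph{Double Bruhat cells and total positivity}, J. Amer. Math. Soc. 12 (1999).

\bibitem{GMRW} J.~de Gier, W.~Mead, D.~Remenik, and M.~Wheeler, \emph{Pfaffian transition probability and correlation kernel of TASEP in half-space}, arXiv:2512.02286.

\bibitem{Green} R.~M.~Green, \emph{Combinatorics of minuscule representations}, Cambridge University Press, 2013.

\bibitem{IMS22} S.~Iwao, K.~Motegi, and T.~Scrimshaw, \emph{Free fermions and canonical Grothendieck polynomials}, Algebr. Comb. 7 (2024).

\bibitem{IMS} S.~Iwao, K.~Motegi, and T.~Scrimshaw, \emph{Free fermionic probability theory and K-theoretic Schubert calculus}, arXiv:2311.01116.

\bibitem{JR} K.~Johansson and M.~Rahman, \emph{On inhomogeneous polynuclear growth}, arXiv:2010.07357.

\bibitem{KK} B.~Kostant and S.~Kumar, \emph{$T$-equivariant K-theory of generalized flag varieties}, J. Differential Geom. 32 (1990).

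\bibitem{Kumar} S.~Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Birkh\"auser, 2002.

\bibitem{Liao} Y.~Liao, \emph{Multi-point distribution of discrete time periodic TASEP}, arXiv:2011.07726.

\bibitem{LYZ} Y.~Liao, Z.~Yang, and X.~Zhang, \emph{The open KPZ fixed point}, arXiv:2612.51041.

\bibitem{Liu} Z.~Liu, \emph{Multi-point distribution of TASEP}, arXiv:1907.09876.

\bibitem{MR} K.~Matetski and D.~Remenik, \emph{TASEP and generalizations: Method for exact solution}, arXiv:2107.07984.

\bibitem{NO} H.~Naruse and S.~Okada, \emph{Skew hook formula for $d$-complete posets via equivariant K-theory}, Algebr. Comb. 2 (2019).

\bibitem{PP} A.~M.~Povolotsky and V.~B.~Priezzhev, \emph{Determinant solution for the totally asymmetric exclusion process with parallel update}, J. Stat. Mech. (2006).

\bibitem{Proctor} R.~A.~Proctor, \emph{Minuscule elements of Weyl groups, the numbers game, and $d$-complete posets}, J. Algebra 213 (1999).

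\bibitem{Stembridge} J.~R.~Stembridge, \emph{Minuscule elements of Weyl groups}, J. Algebra 235 (2001).

\bibitem{Strayer} M.~C.~Strayer, \emph{Unified characterizations of minuscule Kac--Moody representations built from colored posets}, Electron. J. Combin. 27 (2020).

\bibitem{Zhang} X.~Zhang, \emph{TASEP in half-space}, arXiv:2409.09974.

\end{thebibliography}

\end{document}
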